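# On the resummation of the time series for the random filling of $R^d$ by aligned cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the time-series expansion of the random sequential adsorption of aligned cubes in $R^d$ can be resummed at jamming with an error smaller than any power of the order. The estimate is an explicit linear combination of the first $N$ coefficients, with weights that can be taken the same in every dimension. The series itself has a finite radius of convergence for $d\ge2$. No assumption is made on the long-time behaviour of the coverage. In its place we establish a quasi-analyticity property, by a complex rescaling of the gaps between cubes.

## 1. Introduction

In random sequential adsorption (RSA), objects arrive at random positions and are kept if they overlap none of those kept before [1]. We consider aligned unit cubes in $R^d$, with one attempt per unit volume and unit time. The coverage $\theta_d(T)$ increases to a jamming value $\theta_d$. Rényi solved the case $d=1$ [2]. Palásti conjectured that $\theta_d=\theta_1^{\,d}$ [3], which the simulated value $\theta_2=0.562009(4)$ contradicts [4].

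The main analytical route to $\theta_d$ is the perturbative expansion (PE)

$$\theta_d(T)=\sum_{n\ge1}(-1)^{n-1}\,C_n(d)\,\frac{T^n}{n!}.\tag{1}$$

Extending the work of Dickman, Wang and Jensen [5], Bonnier, Hontebeyrie and Meyers [6] computed it to seventh order in any dimension. Their Padé analysis gave $\theta_3=0.42(1)$ and $\theta_4=0.32(1)$. For squares, the series was later carried to ninth order, giving $\theta_2=0.5623(4)$ [7]. These analyses build in Swendsen's law [8],

$$\theta_d-\theta_d(T)\sim \text{const}\cdot(\ln T)^{d-1}/T,$$

and judge their error from the spread of the approximants. Rigorous work has dealt with the thermodynamic limit and the fluctuations [9,10]. To our knowledge, no resummation of (1) has been proved to converge to $\theta_d$ for $d\ge2$.

Swendsen's law suggests that any convergence should be slow. A conformal re-expansion with $N$ terms follows the coverage up to times which are a power of $N$, and at such times the distance to jamming is still a power of $N$. We show that much more can be extracted from the same coefficients.

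**Theorem.** *Equations (20)–(24) below define weights $c_n(N,a)$ which do not depend on $d$. For every $d\ge1$ there are $a_d\in(0,1)$ and $N_d$ such that*

$$\Big|\,\theta_d-\sum_{n=1}^{N}c_n(N,a)\,C_n(d)\Big|\le\exp\!\big[-(\ln N)^{1+a/3}\big]\tag{2}$$

*whenever $N\ge N_d$ and $(\ln\ln N)^{-1/2}\le a\le a_d$.*

In a given dimension, $a$ may be kept fixed. The choice $a=(\ln\ln N)^{-1/2}$ gives a single table of weights for all dimensions. Its error is at most $N^{-\kappa_N}$, with $\kappa_N=\exp(\frac13\sqrt{\ln\ln N})\to\infty$.

In section 2 we continue the PE analytically to a region extending to $T=\infty$. Section 3 contains the main step, a bound on all derivatives of the Laplace transform of the coverage in a doubly logarithmic variable. In section 4 this bound is used to extrapolate beyond the times reached by the conformal mapping, and (2) follows.

Several tools are taken from earlier work. Local saturation, percolation of unsaturated cells and backward exploration of attempts were used for RSA in [9,10]; we prove the versions needed here. Describing cube packings by combinatorial types follows [11]. Conformal re-expansion is standard [12]. The rescaling of section 3 is in the spirit of dilation analyticity [13] and of the study of Mellin transforms of rational functions [14]. Step-by-step continuation in a quasi-analytic class goes back to Denjoy, Carleman and Bang [15].

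## 2. The perturbative expansion and its analytic continuation

The attempts form a Poisson process of unit intensity on $R^d\times(0,\infty)$, each attempt being labelled by the centre of its cube. Let $B(x)=\{y:|y-x|_\infty<1\}$ and $B(S)=\bigcup_{x\in S}B(x)$. The available set $A_T$ consists of the points lying in no $B(y)$ with $y$ accepted by time $T$.

We divide space into cells $Q_z=z+[0,1)^d$, $z\in Z^d$. Two cells are adjacent if their indices differ by at most 1 in each coordinate. A cell holds at most one accepted centre, so $\theta_d(T)$ is the probability that $Q_0$ holds one at time $T$. All constants depend on $d$ only, and $M$ may change from line to line.

For a finite set $S$, put $F_T(S)=P(S\subset A_T)$. The set $S$ ceases to be available at the first acceptance in $B(S)$. Mecke's formula therefore gives the usual hierarchy [1,5],

$$F_T(S)=1-\int_0^T\!dt\int_{B(S)}F_t(S\cup\{x\})\,dx,\qquad \theta_d'(T)=F_T(\{0\}).$$

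Let $D_n$ be the set of $(x_2,\dots,x_n)$ such that each $x_j$ lies in $B(\{x_1,\dots,x_{j-1}\})$, with $x_1=0$. By iteration,

$$\theta_d^{(n)}(T)=(-1)^{n-1}\int_{D_n}F_T(\{x_1,\dots,x_n\})\,dx_2\cdots dx_n .$$

Thus $C_n(d)$ is the volume of $D_n$, as in [6], and for all $T\ge0$

$$|\theta_d^{(n)}(T)|\le C_n(d)\le 2^{d(n-1)}(n-1)!\,.\tag{3}$$

It follows that the coverage extends to a bounded holomorphic function on the region

$$\mathrm{dist}\big(T,[0,\infty)\big)<2^{-d-1}.\tag{4}$$

For $d=1$, Rényi's formula shows that the coverage is entire. For $d\ge2$, *the PE has a finite radius of convergence*. This follows from a theorem of Bouch [16]: there is a constant $C$ such that, for infinitely many $p$, some rooted tree with $p$ bonds in $Z^2$ can be grown from its root, bond by bond, in at least $p!/C^p$ ways.

Indeed, put the root at the origin and assign to the site $(z_1,z_2)$ the small cube $\frac12(z_1,z_2,0,\dots,0)+[0,\frac14)^d$. These cubes are disjoint, and points of neighbouring ones are at distance less than 1. Different growth orders then give disjoint subsets of $D_{p+1}$, each of volume $4^{-dp}$. Hence $C_{p+1}(d)\ge p!\,(4^dC)^{-p}$, and the radius is at most $4^dC$. This fact shows that a resummation is necessary, but it is not used below.

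To reach long times, call a cell $Q$ *saturated* at time $T$ if $A_T\cap Q$ has zero volume. Let $Q^+$ be the union of $Q$ and its adjacent cells. We claim that *there is an event $G_Q(T)$, depending only on the attempts in $Q^+$, on which $Q$ is saturated at time $T$, and such that*

$$1-P\big(G_Q(T)\big)\le M\,T^{-\beta}\quad\text{for some }\beta\in(0,1).\tag{5}$$

Take $t\ge2$. In each direction, cut $Q$ at the fractional parts of the coordinates of all attempts made in $Q^+$ up to time $t$. This divides $Q$ into open boxes. Each box is either contained in $A_t$ or disjoint from it.

With $K=3d+2$, call $t$ successful if every box receives an attempt during $(t,t^K]$. The expected number of pairs of cuts closer than $t^{-3}$, counting the faces of $Q$ as cuts, is at most $M/t$. If there is no such pair, there are at most $t^{3d}$ boxes, each of volume at least $t^{-3d}$. Since $t^K-t\ge t^{3d+1}$, the time $t$ fails with probability at most

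$$M/t+t^{3d}e^{-t}\le M'/t .$$

Suppose that $t$ is successful and that $Q$ is unsaturated at time $t$. Then an attempt falls in an available box during $(t,t^K]$. It is either accepted, or blocked by a centre accepted after $t$. In both cases $Q^+$ gains a centre during this interval.

Now set $\beta=K^{-3^d}$ and $t_j=T^{\beta K^j}$, so that $t_{3^d}=T$. Let $G_Q(T)$ be the event that $t_0,\dots,t_{3^d-1}$ are all successful. If $Q$ were unsaturated at time $T$ on this event, $Q^+$ would have gained $3^d$ centres, one in each cell. One of them would lie in $Q$ and saturate it, a contradiction. This proves (5) for $T^\beta\ge2$, and for smaller $T$ the claim is trivial.

A saturated cell receives no further centre, so (5) implies

$$0\le\theta_d-\theta_d(T)\le M\,T^{-\beta}.\tag{6}$$

The events $G_Q(T)$ are independent for cells whose indices are congruent modulo 3. Any finite set $\gamma$ of cells contains at least $|\gamma|/3^d$ such cells. We can therefore fix $T_0$ so large that, for every $\gamma$,

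$$P(\text{no cell of }\gamma\text{ is saturated at time }T_0)\le(9^de^2)^{-2|\gamma|}.\tag{7}$$

Let $\Gamma$ be the connected component of $Q_0$ among the cells unsaturated at time $T_0$, and let it be empty if $Q_0$ is saturated. At most $9^{dp}$ connected sets of $p$ cells contain $Q_0$, since each is traced by a walk of $2p-2$ steps. Hence $\Gamma$ is almost surely finite, and $E\,2^{|\Gamma|}<\infty$.

The cells surrounding $\Gamma$ are saturated, so after $T_0$ the filling of $\Gamma$ is a closed jump process. It starts from the part $W_0$ of $A_{T_0}$ lying in $\Gamma$. From $W_{i-1}$ it jumps, at a rate equal to the volume $|W_{i-1}|$, to $W_i=W_{i-1}\setminus B(x_i)$, with $x_i$ uniform in $W_{i-1}$. There are at most $|\Gamma|$ jumps.

Let $X_m$ be the set of $(x_1,\dots,x_m)$ with $x_i\in W_{i-1}$ for all $i$ and $x_m\in Q_0$. Given the history up to $T_0$, the probability that $Q_0$ receives its centre during $(T_0,T_0+z]$ is

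$$\Psi(z)=\sum_{m=1}^{|\Gamma|}z^m\int_{X_m}dx\int_{0=\rho_0<\rho_1<\dots<\rho_m<1}\exp\Big[-z\sum_{i=1}^m|W_{i-1}|(\rho_i-\rho_{i-1})\Big]\,d\rho .\tag{8}$$

This is an entire function of $z$. For $|\arg z|<\pi/3$ we have $|z|\le2\,\mathrm{Re}\,z$, so that

$$|\Psi(z)|\le2^{|\Gamma|}\,\Psi(\mathrm{Re}\,z)\le2^{|\Gamma|}.$$

Consequently $\theta_d(T_0+z)=\theta_d(T_0)+E\,\Psi(z)$ is holomorphic and bounded in this sector. The sector meets the region (4) in a convex set containing a real interval, so the two continuations agree there.

For small $a$, the union of the two regions contains the wedge

$$|\arg(1+T)|<\pi a/2,\qquad|1+T|>2^{-a}.\tag{9}$$

The part of the wedge with $|1+T|\le2(1+T_0)$ lies in (4). On the remaining part, $|\arg(T-T_0)|\le\pi a/2+\pi/6<\pi/3$. We conclude that *there is a constant $M_0$ such that, for all sufficiently small $a$, the coverage is holomorphic and bounded by $M_0$ in (9).*

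## 3. Scaling approach to the long-time regime

We now average the coverage over an exponentially distributed time, and pass to a doubly logarithmic variable:

$$h(v)=s\int_0^\infty e^{-sT}\theta_d(T)\,dT,\qquad s=e^{-u},\quad u=e^{v},\quad v\in R .\tag{10}$$

Since $\beta<1$, (6) gives

$$0\le\theta_d-h(v)\le M\exp(-\beta e^{v}).\tag{11}$$

The aim of this section is to prove that *there is a constant $M_1$ such that*

$$|h^{(k)}(v)|\le k!\,\big[M_1\ln(k+1)\big]^k\qquad\text{for all }k\ge1,\ v\in R.\tag{12}$$

These are the bounds of Denjoy's quasi-analytic class. What matters here is that they are uniform in $v$.

Splitting the integral (10) at $T_0$ and using (8), we obtain

$$h=s\int_0^{T_0}e^{-sT}\theta_d(T)\,dT+e^{-sT_0}\big[\theta_d(T_0)+E\,\hat\Psi(s)\big],\tag{13}$$

where

$$\hat\Psi(s)=s\int_0^\infty e^{-sz}\Psi(z)\,dz=\sum_{m=1}^{|\Gamma|}\int_{X_m}\ \prod_{i=0}^{m-1}\frac1{s+|W_i|}\ dx\ \le1 .$$

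For $|\mathrm{Im}\,v|<\pi/2$ we have $|s|<1$. The terms of (13) not containing $\hat\Psi$ are thus bounded and holomorphic in this strip, and they satisfy (12) by Cauchy's inequalities. It remains to treat $e^{-sT_0}E\,\hat\Psi(s)$.

We first reduce this term to finite-dimensional integrals. Describe each attempt made before $T_0$ by its cell, its time and its fractional part in $[0,1)^d$. Let $\mathcal S$ denote the data of all the cells and times. Given $\mathcal S$, the fractional parts are independent and uniform.

For a finite connected set $\gamma$ containing $Q_0$, define the *ancestors* of $\gamma$ as the smallest set of attempts with the following properties:

- it contains all attempts made before $T_0$ in cells at most two steps from $\gamma$;
- with each of its members, it contains all earlier attempts in the same or an adjacent cell.

This set is determined by $\mathcal S$. Let $q(\gamma)$ be its size.

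The ancestors can be found by reading time backwards from $T_0$. At most $5^d|\gamma|$ cells are active initially. Each attempt met in an active cell is an ancestor, and activates the adjacent cells. After $j$ ancestors have been found, the next one appears at a rate at most $3^d(5^d|\gamma|+j)$.

Comparison with a Yule process shows that $q(\gamma)$ is stochastically bounded by a sum of $5^d|\gamma|$ independent geometric variables of mean $\exp(3^dT_0)$. Hence there is $c\in(0,\frac12]$ such that $E\,e^{2cq(\gamma)}\le e^{|\gamma|}$ for every $\gamma$.

Put $\nu(\gamma)=q(\gamma)+|\gamma|+1$, which is at least 2. The Cauchy–Schwarz inequality and (7) give

$$\sum_\gamma E\big[e^{c\nu(\gamma)};\,\Gamma=\gamma\big]\le e\sum_{p\ge1}9^{dp}\,e^{p}\,e^{p/2}\,(9^de^2)^{-p}<\infty .\tag{14}$$

We write

$$E\,\hat\Psi(s)=\sum_\gamma E\,H_\gamma(s),\qquad H_\gamma(s)=E\big[1_{\Gamma=\gamma}\,\hat\Psi(s)\,\big|\,\mathcal S\big]\le P(\Gamma=\gamma\,|\,\mathcal S).\tag{15}$$

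The ancestors determine which attempts are accepted within two steps of $\gamma$. They therefore decide whether $\Gamma=\gamma$, and in that case they determine $W_0$. For fixed $\mathcal S$, the $m$-th term of $H_\gamma$ is thus an integral over $r=q(\gamma)+m$ points: the fractional parts of the ancestors, and the centres $x_1,\dots,x_m$.

The shape of the objects enters at this stage. Whether two cubes overlap depends only on their cells and on the *order* of their fractional parts in each direction. We split the integral according to the cells of $x_1,\dots,x_m$ and to the $d$ orderings of the $r$ fractional parts. On each piece, the conditions $\Gamma=\gamma$ and $(x_1,\dots,x_m)\in X_m$ either hold almost everywhere or fail almost everywhere.

On such a piece we take as variables the gaps $\ell_{\alpha,0},\dots,\ell_{\alpha,r}$ into which the fractional parts cut $[0,1]$ in direction $\alpha$. For each $\alpha$ they range over the simplex $\Sigma$ of $r+1$ positive numbers with sum 1. Each $W_i$ is, up to a null set, a fixed union of the boxes formed by these cuts in the cells of $\gamma$.

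Hence $H_\gamma$ is a finite sum of integrals of the form

$$R(s)=\int_{\Sigma^d}\ \prod_{i=0}^{m-1}\frac1{s+V_i(\ell)}\ d\ell .\tag{16}$$

Here $m\le r<\nu=\nu(\gamma)$, and each $V_i$ is a sum of at most $\nu^{d+1}$ monomials $\mu(\ell)=\ell_{1,j_1}\cdots\ell_{d,j_d}$, repetitions being allowed.

The next step is to move the dependence on $u=-\ln s$ into the exponents of the gaps. For real $u>0$, substitute

$$\ell_{\alpha,j}=\frac{y_{\alpha,j}^{\,u}}{Z_\alpha},\qquad Z_\alpha=\sum_{j=0}^r y_{\alpha,j}^{\,u},\qquad y\in\Sigma^d .$$

On one simplex, the coordinates $\xi_j=\ln(\ell_j/\ell_0)$ range over $R^r$ and satisfy $d\ell=\ell_0\cdots\ell_r\,d\xi$. The substitution multiplies $\xi$ by $u$. It is therefore a bijection, with Jacobian $u^rZ_\alpha^{-r-1}\prod_jy_{\alpha,j}^{\,u-1}$.

With $Z=Z_1\cdots Z_d$, we get

$$R(e^{-u})=u^{dr}\int_{\Sigma^d}\frac{\prod_{\alpha,j}y_{\alpha,j}^{\,u-1}}{Z^{\,r+1-m}\;Y_0\cdots Y_{m-1}}\ dy,\qquad Y_i=e^{-u}Z+\sum_{\mu\text{ in }V_i}\mu(y)^u .\tag{17}$$

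The denominator has $r+1\le\nu$ factors. Once expanded, each of them is a sum of at most $\nu^d+\nu^{d+1}\le\nu^{d+2}$ terms $b^u$, where the numbers $b>0$ do not depend on $u$.

Such sums cannot cancel near the real axis. Let $b_1,\dots,b_L>0$ and $u=\sigma(1+\mathrm i\tau)$, with $\sigma>0$ and $\tau$ real. Put $p_j=b_j^\sigma/\sum_l b_l^\sigma$. From $|p^{\mathrm i\tau}-1|\le|\tau|\ln(1/p)$ and the bound $\ln L$ on the entropy of $(p_j)$, we find

$$\frac{\big|\sum_jb_j^u\big|}{\sum_jb_j^\sigma}=\Big|\sum_jp_j^{1+\mathrm i\tau}\Big|\ge1-|\tau|\sum_jp_j\ln\frac1{p_j}\ge1-|\tau|\ln L .\tag{18}$$

Take $\epsilon=c/(8d+8)$ and $|\tau|<\epsilon/\ln\nu$. We compare the integrand of (17) at $u$ with its value at $\sigma$.

- By (18), each factor of the denominator keeps in modulus at least a fraction $1-(d+2)\epsilon\ge e^{-2(d+2)\epsilon}$ of its value.
- The powers of $y$ in the numerator keep their modulus.
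- The prefactor changes through $|u|/\sigma\le e^{2\epsilon}$, raised to the power $dr\le d\nu$.

The modulus of the integrand thus grows by a factor at most $e^{4(d+1)\epsilon\nu}=e^{c\nu/2}$.

The integrand is holomorphic in $u$ in this sector, and its $L^1$ norm is at most $e^{c\nu/2}R(e^{-\sigma})$, which is locally bounded. The mean-value inequality then provides a locally uniform integrable majorant. Hence (17) continues $R(e^{-u})$ holomorphically to the sector, with

$$|R(e^{-u})|\le e^{c\nu/2}R(e^{-\sigma}).$$

This bound is relative to the positive integral $R(e^{-\sigma})$, so we may add up the pieces without counting them. In the variable $v$, the sector contains the strip $|\mathrm{Im}\,v|\le\epsilon/(2\ln\nu)$. Using (15), $|e^{-sT_0}|\le e^{T_0}$ and Cauchy's inequalities, we obtain for real $v$

$$\Big|\frac{d^k}{dv^k}\big[e^{-sT_0}H_\gamma(s)\big]\Big|\le e^{T_0}\,k!\,\Big(\frac{2\ln\nu}{\epsilon}\Big)^k e^{c\nu/2}\,P(\Gamma=\gamma\,|\,\mathcal S).\tag{19}$$

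Finally, put $\lambda=\ln(2k/c)\ge1$. The inequality $\ln x\le x$ gives $\ln\nu\le\lambda+c\nu/(2k)$, and therefore

$$(\ln\nu)^k\le\lambda^k\,e^{c\nu/2}.$$

We insert this in (19), take the expectation and sum over $\gamma$. Since $\nu(\gamma)$ is determined by $\mathcal S$, the result is at most $e^{T_0}k!\,(2\lambda/\epsilon)^k$ times the convergent sum (14). The bound is uniform in $v$, which justifies differentiating term by term. As $\lambda\le M\ln(k+1)$, this proves (12).

## 4. Resummation at jamming

The estimate of $\theta_d$ is built from three linear operations: a conformal re-expansion, the average (10), and repeated polynomial extrapolation in $v$.

We start with the mapping $\omega(T)=1-(1+T)^{-1/a}$. Define $b_j$ by the identity of power series

$$\sum_{n\ge1}(-1)^{n-1}\frac{C_n(d)}{n!}\big[(1-\omega)^{-a}-1\big]^n=\sum_{j\ge1}b_j\,\omega^j .\tag{20}$$

Each $b_j$ is a linear combination of $C_1(d),\dots,C_j(d)$. Put

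$$h_N(v)=s\int_0^\infty e^{-sT}\sum_{j=1}^Nb_j\,\omega(T)^j\,dT,\qquad s=\exp(-e^v).\tag{21}$$

For $j\ge1$ and $k=4^j$, define the operator

$$(L_jf)(v)=\binom{2k-1}{k}\sum_{i=0}^{k-1}(-1)^i\frac{k}{k+i}\binom{k-1}{i}\,f\Big(v-\frac aj\Big(1+\frac ik\Big)\Big).\tag{22}$$

By Lagrange's formula, this is the value at $v$ of the polynomial of degree less than $k$ which interpolates $f$ at the $k$ points shown. We set

$$J=\Big\lfloor\frac a8\ln N\Big\rfloor,\qquad J'=\big\lceil\sqrt J\,\big\rceil,\qquad v_j=\ln\Big(\frac a4\ln N\Big)+\sum_{l=j}^{J}\frac al\quad(J'\le j\le J+1).\tag{23}$$

The resummed coverage is

$$\big(L_{J'}L_{J'+1}\cdots L_J\,h_N\big)(v_{J'})=\sum_{n=1}^Nc_n(N,a)\,C_n(d).\tag{24}$$

None of the operations involves $d$, so neither do the weights.

To bound the error, choose $a_d\le1/(8eM_1)$ small enough for the conclusion of section 2 to hold for all $a\le a_d$, and with $a_d<1$. Below, "for large $N$" is meant uniformly in $(\ln\ln N)^{-1/2}\le a\le a_d$.

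The map $\omega\mapsto(1-\omega)^{-a}-1$ sends the unit disc into the wedge (9). Hence $|b_j|\le M_0$, and $\sum_j b_j\,\omega(T)^j=\theta_d(T)$ for all $T\ge0$.

If $1+T\le N^{a/2}$, then $1-\omega(T)\ge N^{-1/2}$, and truncation at order $N$ causes an error at most $M_0\sqrt N\,e^{-\sqrt N}$. At later times the error is at most $M_0N+1$.

For $v\le v_{J+1}$ we have $N^{-a/4}\le s<1$. These later times then carry a weight at most $\exp(1-N^{a/4})$ in (21). Since $4^{J+1}\le4N^{a/5}$, we obtain for large $N$

$$|h_N(v)-h(v)|\le MN\exp(-N^{a/4})\le\exp(-4^{J+1})\qquad(v\le v_{J+1}).\tag{25}$$

Now let $k=4^j$. The absolute values of the coefficients in (22) add up to at most

$$\binom{2k-1}{k}2^{k-1}\le8^{k-1}.$$

All the nodes lie within $2a/j$ of $v$, and $\ln(k+1)\le2j$. The remainder formula for polynomial interpolation, together with (12), gives for every $v$

$$|L_jh(v)-h(v)|\le\Big[\frac{2a}{j}\,M_1\ln(k+1)\Big]^k\le(4aM_1)^k\le\tfrac12e^{-k}.$$

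Suppose that $|f-h|\le\exp(-4^{j+1})=e^{-4k}$ for $v\le v_{j+1}$. If $v\le v_j$, all the nodes of (22) are at most $v_{j+1}$, and so

$$|L_jf(v)-h(v)|\le8^{k-1}e^{-4k}+\tfrac12e^{-k}\le e^{-k}=\exp(-4^j).$$

Each step thus gives up three quarters of the correct digits and advances $v$ by $a/j$. Starting from (25) and descending from $j=J$ to $j=J'$, we find that (24) differs from $h(v_{J'})$ by at most $\exp(-4^{J'})$. With (11), this yields

$$\Big|\,\theta_d-\sum_{n=1}^Nc_n(N,a)\,C_n(d)\Big|\le\exp(-4^{J'})+M\exp\big(-\beta\,e^{v_{J'}}\big).\tag{26}$$

For large $N$, both $J'$ and $J/J'$ are at least $\frac12\sqrt J\ge(\ln N)^{2/5}$. The first term of (26) is then smaller than $\exp[-(\ln N)^2]$. For the second term, the harmonic sum in (23) gives

$$e^{v_{J'}}\ge\frac a4\,\Big(\frac{J}{J'}\Big)^{a}\ln N\ge\frac a4\,(\ln N)^{1+2a/5}.$$

The ratio of $\beta e^{v_{J'}}$ to $(\ln N)^{1+a/3}$ is therefore at least $\frac14\beta a(\ln N)^{a/15}$. This tends to infinity uniformly for $a\ge(\ln\ln N)^{-1/2}$. Hence (26) implies (2) for large $N$, and the theorem is proved.

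## 5. Conclusion

The time series for aligned cubes has a finite radius of convergence when $d\ge2$. Its first $N$ coefficients nevertheless determine the jamming coverage with an error smaller than any power of $N$. Neither Swendsen's law nor its corrections enter the proof. The property of cubes that we use is that every available volume is a polynomial with positive coefficients in one-dimensional gaps.

The result also bears on the Palásti approximation. In [6], each coefficient is written as $C_n(d)=\sum_iw_{n,i}\,I_{n,i}^{\,d}$, where the $I_{n,i}$ are one-dimensional graph integrals and the $w_{n,i}$ are combinatorial weights. Taking $a_N=(\ln\ln N)^{-1/2}$, we obtain for every $d\ge1$

$$\theta_d=\lim_{N\to\infty}\ \sum_{n\le N}\sum_i c_n(N,a_N)\,w_{n,i}\,I_{n,i}^{\,d}.$$

This is an exact counterpart of the relation $\theta_d\approx\theta_1^{\,d}$. The dimension appears only as an exponent of one-dimensional quantities.

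The theorem is asymptotic, and its constants are very poor. It gives no useful bound at seventh or ninth order, so it neither improves the numerical values in [4,6,7] nor decides Palásti's conjecture in the plane. We do not know whether the rate in (2) is optimal.
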